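\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Short proofs of the projection theorems for Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser and Orponen showed that almost every orthogonal projection of an
arbitrary set $F\subseteq\R^2$ has Assouad dimension at least
$\min\{1,\dimA F\}$. We prove this in under a page, starting from the
definition. One picks a finite subset of $F$ with the largest ratio of
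cardinality to a power of the diameter, and applies a union bound. Neither
weak tangents nor any form of Marstrand's theorem are needed.

We also give short proofs of their theorem on planar self-similar sets, for
both discrete and dense rotations. The argument for dense rotations works in
every ambient dimension, and so answers one of their questions.
\end{abstract}

\section{Introduction}

A typical orthogonal projection is expected to lose no more dimension than it
must. The model result is due to Marstrand \cite{Marstrand}: if
$F\subseteq\R^2$ is analytic, then almost all of its projections onto lines
have Hausdorff dimension $\min\{1,\dimH F\}$. This paper is about the
corresponding statement for Assouad dimension.

Write $\#X$ for the cardinality of $X$, and call $X$ \emph{$r$-separated} if
its distinct points are at distance at least $r$. The \emph{Assouad dimension}
$\dimA F$ of a non-empty set $F\subseteq\R^d$ is the infimum of those
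$s\geq0$ for which there is a constant $C$ such that
\begin{equation}\label{def}
 \#X\leq C\left(\frac{\diam X}{r}\right)^{s}
 \qquad\text{for all $r>0$ and all $r$-separated $X\subseteq F$ with }
 2\leq\#X<\infty .
\end{equation}
This agrees with the usual definition, in which one asks for
$N_r(B(x,R)\cap F)\leq C(R/r)^s$ whenever $x\in F$ and $0<r<R$. Here $B(x,R)$
is an open ball and $N_r$ counts the open sets of diameter at most $r$ needed
for a cover. Indeed, an $r$-separated set $X$ satisfies $\#X\leq N_{r/2}(X)$,
while $N_r(E)$ is at most the size of a maximal $(r/2)$-separated subset of
$E$. One always has $\dimH F\leq\dimA F\leq d$; see \cite{FraserBook} for
background.

Fraser and Orponen \cite{FO} proved that the lower bound in Marstrand's
theorem holds for Assouad dimension, and that the upper bound does not. Their
proof of the lower bound extracts finite sets which are non-concentrated up to
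a small power of the scale, and prunes them dyadically if $\dimA F>1$. It then
quotes a discretised version of Marstrand's theorem and applies the
Borel--Cantelli lemma.

The simplest earlier proof we know of is Fraser's
\cite[Theorem 2.9]{FraserTangents}, which also covers higher dimensions. It
passes to a weak tangent of $F$ of Hausdorff dimension $\dimA F$, shows that
projections of this tangent lie in weak tangents of the projections of $F$,
and applies the Marstrand--Mattila theorem. That deduction is brief, but it
rests on two substantial theorems: the projection theorem itself, and the
existence of the tangent. The latter is due to Furstenberg \cite{Furstenberg},
with a direct proof by K\"aenm\"aki, Ojala and Rossi
\cite[Propositions 5.7 and 5.8]{KOR} developing
\cite[Lemma 2.4.4]{BishopPeres}.

More is now known about the exceptional directions in the plane. They form a
set of Hausdorff dimension zero by Orponen \cite{Orponen}, and in fact a
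countable set by Wu \cite{Wu}. Both proofs use inverse theorems from additive
combinatorics, and we do not recover these refinements. Related lower bounds
for the Assouad spectrum were obtained from energy estimates by Falconer,
Fraser and K\"aenm\"aki \cite{FFK}.

Our purpose is to show that the theorem of Fraser and Orponen needs none of
this machinery. Section \ref{general} contains the entire proof, and its only
inputs are \eqref{def} and Fatou's lemma. The later sections, which are
independent of it, treat the other principal result of \cite{FO}, concerning
self-similar sets.

\subsection{Notation for self-similar sets}\label{notation}

Let $\{S_i\}_{i\in\mathcal I}$ be a finite family of maps
$S_i(x)=c_iO_ix+t_i$ on $\R^d$, with $0<c_i<1$ and $O_i\in O(d)$. The
associated \emph{self-similar set} is the unique non-empty compact set with
$F=\bigcup_iS_i(F)$. No separation condition is imposed. For a non-empty
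finite word $\bi=i_1\cdots i_n$, the map $S_\bi=S_{i_1}\cdots S_{i_n}$ has
ratio $c_\bi$ and orthogonal part $O_\bi$.

Let $\Gamma$ be the closure of the group generated by the $O_i$. The inverse
of an orthogonal matrix is a limit of its positive powers, so the matrices
$O_\bi$ are dense in $\Gamma$. We speak of \emph{discrete rotations} if
$\Gamma$ is finite, and of \emph{dense rotations} if $\Gamma\supseteq SO(d)$.
In the plane these are the only possibilities.

A \emph{homothety} is a map $f(x)=\lambda x+t$ with ratio
$\lambda=\lambda_f>0$, and a \emph{copy} of a set is its image under a
homothety. Orthogonal projections send copies to copies of the same ratio.

\section{Results}

\subsection{Projections of general sets}

For $\theta\in[0,\pi)$ let $\pi_\theta(x)=x\cdot(\cos\theta,\sin\theta)$. The
main theorem is \cite[Theorem 2.1]{FO}.

\begin{thm}[Fraser--Orponen]\label{main}
Every non-empty set $F\subseteq\R^2$ satisfies
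\[
 \dimA\pi_\theta F\geq\min\{1,\dimA F\}
\]
for Lebesgue almost every $\theta\in[0,\pi)$.
\end{thm}

The set $F$ need not be bounded or measurable. The proof, in Section
\ref{general}, has two ingredients. The first is to pass to a densest subset.
This is a familiar device in combinatorics, and here it serves as a finite
substitute for the selection of a good tangent in
\cite{Furstenberg,BishopPeres,KOR}. The second is to average over directions
one pair of points at a time, an idea due to Kaufman \cite{Kaufman}. The
simplification comes from the fact that a single maximisation gives exact
non-concentration at all scales simultaneously. After that, a union bound is
enough.

\subsection{Projections of self-similar sets}

The next statement is \cite[Theorem 2.3]{FO}.

\begin{thm}[Fraser--Orponen]\label{selfsimilar}
Let $F\subseteq\R^2$ be a self-similar set with more than one point, let
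$\theta\in[0,\pi)$, and put $s=\dimH\pi_\theta F$. If the rotations are
discrete, then:
\begin{enumerate}
\item $\mathcal H^s(\pi_\theta F)>0$ implies $\dimA\pi_\theta F=s$;
\item $\mathcal H^s(\pi_\theta F)=0$ implies $\dimA\pi_\theta F=1$.
\end{enumerate}
If the rotations are dense, then $\dimA\pi_\theta F=1$.
\end{thm}

We deal with discrete rotations in Section \ref{discrete}. The ideas there are
not new: they come from Falconer's implicit methods \cite{FalconerQuasi}, the
weak separation property as formulated by Zerner \cite{Zerner}, the regularity
theorem of Farkas and Fraser \cite{FarkasFraser}, and the construction of
Fraser, Henderson, Olson and Robinson \cite{FHOR}. Our contribution is a short
route through them which avoids graph-directed systems and quotes only
textbook facts.

\subsection{Higher dimensions}

Write $\pi_V$ for the orthogonal projection onto a subspace $V$. The dense
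rotations case of Theorem \ref{selfsimilar} is the case $d=2$ of the following
result, which is proved in Section \ref{dense}.

\begin{thm}\label{higher}
Let $F\subseteq\R^d$ be a self-similar set with dense rotations and more than
one point, and let $1\leq k<d$. Then $\dimA\pi_VF=k$ for every
$k$-dimensional subspace $V$.
\end{thm}

This gives a positive answer to \cite[Question 2.11]{FO}; we have not found an
earlier one. As in \cite[Section 5]{FO}, we build a configuration one point at
a time, using a small rotation to steer a distant point into place. In that
paper the distant point is supplied by a lemma of Ero\u{g}lu \cite{Eroglu}. We
obtain it simply by zooming out.

\section{Proof of Theorem \ref{main}: general sets}\label{general}

\begin{lma}\label{densest}
If $0<s<\dimA F$, then there are finite sets $P\subseteq F$ of arbitrarily
large cardinality such that
\begin{equation}\label{max}
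 \frac{\#Q}{(\diam Q)^s}\leq\frac{\#P}{(\diam P)^s}
 \qquad\text{for all $Q\subseteq P$ with $\#Q\geq2$.}
\end{equation}
\end{lma}

\begin{proof}
Given $C$, take an $r$-separated set $X\subseteq F$ violating \eqref{def}.
Among the subsets of $X$ with at least two points, choose $P$ to maximise
$\#P/(\diam P)^s$. Then \eqref{max} holds, and since $\diam P\geq r$,
\[
 \#P\geq\#P\left(\frac{r}{\diam P}\right)^s
 \geq\#X\left(\frac{r}{\diam X}\right)^s>C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\dimA F>0$. Fix $0<t<s<\min\{1,\dimA F\}$. It suffices to
show that $\dimA\pi_\theta F\geq t$ for almost all $\theta$. Take $P$ from
Lemma \ref{densest} and set
\[
 n=\#P,\qquad D=\diam P,\qquad \delta=Dn^{-1/t}.
\]
Call $p\in P$ \emph{crowded} in direction $\theta$ if
$|\pi_\theta(p-q)|<\delta$ for some $q\in P\setminus\{p\}$.

Fix $p$, and list $P$ as $p=q_1,q_2,\dots,q_n$ in order of distance from $p$.
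The set $\{q_1,\dots,q_j\}$ has diameter at most $2|p-q_j|$, so \eqref{max}
gives
\[
 |p-q_j|\geq\frac D2\left(\frac jn\right)^{1/s},\qquad 2\leq j\leq n.
\]
For $v\neq0$, the set of $\theta\in[0,\pi)$ with $|\pi_\theta(v)|<\delta$ has
measure $2\arcsin\min\{1,\delta/|v|\}\leq\pi\delta/|v|$. Hence the directions
in which $p$ is crowded have measure at most
\begin{equation}\label{union}
 \sum_{j=2}^n\frac{\pi\delta}{|p-q_j|}
 \leq 2\pi\,n^{1/s-1/t}\sum_{j=2}^\infty j^{-1/s}.
\end{equation}
The series converges because $s<1$, and the right side tends to $0$ as
$n\to\infty$ because $t<s$.

Let $b_P(\theta)$ be the proportion of points of $P$ which are crowded in
direction $\theta$. Averaging over $p$ shows that
$\int_0^\pi b_P(\theta)\,d\theta$ also obeys the bound \eqref{union}. Let $P$
run through a sequence with $n\to\infty$. By Fatou's lemma,
$\liminf b_P(\theta)=0$ for almost every $\theta$.

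Fix such a $\theta$. For infinitely many $P$ in the sequence at least half of
the points are not crowded, and these project to a $\delta$-separated set
$Y\subseteq\pi_\theta F$ with
\[
 \#Y\geq\frac n2=\frac12\left(\frac D\delta\right)^t
 \qquad\text{and}\qquad \diam Y\leq D.
\]
Since $D/\delta\to\infty$, the set $\pi_\theta F$ fails \eqref{def} for every
exponent below $t$. Thus $\dimA\pi_\theta F\geq t$.
\end{proof}

The same proof gives Fraser's extension \cite{FraserTangents}, namely that
$\dimA\pi_VF\geq\min\{k,\dimA F\}$ for $F\subseteq\R^d$ and almost every
$k$-dimensional subspace $V$. The subspaces with $|\pi_V(v)|<\delta$ have
invariant measure $O_d((\delta/|v|)^k)$ by \cite[Lemma 3.11]{Mattila}. So for
$0<t<s<\min\{k,\dimA F\}$ the bound \eqref{union} becomes a constant times
$n^{k/s-k/t}\sum_jj^{-k/s}$, and nothing else changes.

\section{Proof of Theorem \ref{selfsimilar}: discrete rotations}
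\label{discrete}

Rescale so that $\diam F<1$, and write $K=\pi_\theta F$. Let $\mathcal S$ be
the semigroup of homotheties $f$ of $\R$ with $\lambda_f<1$ and
$f(K)\subseteq K$. Self-similarity enters only through the next lemma.

\begin{lma}\label{copies}
There are $a>0$ and a finite set $\Phi$ of homotheties of $\R$ with the
following property. For every $x\in K$ and $0<r\leq1$ there are
$f\in\mathcal S$ and $\varphi\in\Phi$ such that
\[
 ar\leq\lambda_f\leq r,\qquad f(K)\subseteq B(x,r),\qquad x\in f\varphi(K).
\]
\end{lma}

\begin{proof}
Since $\Gamma$ is finite, there is a finite list of words whose orthogonal
parts exhaust $\Gamma$. Choose a word $\bi$ with $x\in\pi_\theta S_\bi(F)$ and
$r\min_ic_i\leq c_\bi\leq r$, and then words $\bj,\bk$ from the list with
$O_\bj=O_\bi^{-1}$ and $O_\bk=O_\bi$. Both $S_\bi S_\bj$ and
$(S_\bk S_\bj)^{-1}$ are homotheties, there are only finitely many choices for
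the second, and
\[
 S_\bi S_\bj(F)\subseteq S_\bi(F)\subseteq S_\bi S_\bk^{-1}(F)
 =S_\bi S_\bj(S_\bk S_\bj)^{-1}(F).
\]
Let $f$ and $\varphi$ be the homotheties of $\R$ which these two maps induce
through $\pi_\theta$, and note that $\diam S_\bi(F)<r$.
\end{proof}

\subsection{Proof of \emph{1.}: positive measure}

We use three standard facts.
\begin{enumerate}
\item[(a)] If contracting similarities with ratios $\lambda_i$ map their
attractor onto pairwise disjoint sets, then its Hausdorff dimension $\sigma$
solves $\sum_i\lambda_i^\sigma=1$ \cite[Theorem 9.3]{FalconerBook}.
\item[(b)] If $K$ is compact, $\mathcal H^s(K)<\infty$ and
$\mu=\mathcal H^s|_K$, then $\limsup_{r\to0}\mu(B(x,r))/(2r)^s\leq1$ for
$\mu$-almost every $x$ \cite[Theorem 6.2]{Mattila}.
\item[(c)] If $\mu$ is a finite Borel measure on $\R$ and $A$ is a Borel set,
then $\mu(B(z,r)\setminus A)/\mu(B(z,r))\to0$ as $r\to0$ for $\mu$-almost
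every $z\in A$ \cite[Corollary 2.14]{Mattila}.
\end{enumerate}

First we check that $\mathcal H^s(K)$ is finite. Let $X$ be a maximal
$2r$-separated subset of $K$, where $r\leq1$. Lemma \ref{copies} gives $\#X$
maps in $\mathcal S$ with ratios at least $ar$ and disjoint images of $K$.
Their attractor lies in $K$, so $\#X\,(ar)^s\leq1$ by (a). The balls $B(x,2r)$
with $x\in X$ cover $K$, and therefore $\mathcal H^s(K)\leq(4/a)^s$.

Now suppose that $\mu=\mathcal H^s|_K$ is non-zero. By (b) there are $r_0>0$
and a Borel set $A\subseteq K$ with $\mu(A)>0$ such that
$\mu(B(y,\rho))\leq4\rho^s$ for all $y\in A$ and $\rho\leq r_0$. Fix a point
$z\in A$ as in (c).

Let $X\subseteq K$ be $r$-separated with $R=\diam X>0$, and put
$U=K\cap\bigcup_{x\in X}B(x,r/2)$. By Lemma \ref{copies},
\begin{equation}\label{lower}
 \mu(U)\geq\#X\,(ar/2)^s\mu(K)>0.
\end{equation}
For small $\rho$, choose $f\in\mathcal S$ with $f(K)\subseteq B(z,\rho)$ and
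$a\rho\leq\lambda_f\leq\rho$. Then
\[
 \mu(f(U))=\lambda_f^s\mu(U)\geq\tfrac14a^s\mu(U)\,\mu(B(z,\rho)).
\]
So $f(U)$ takes up a fixed proportion of $B(z,\rho)$, and must contain a point
$y\in A$ once $\rho$ is small enough. As $f(U)\subseteq B(y,3R\lambda_f)$, it
follows that $\lambda_f^s\mu(U)\leq4(3R\lambda_f)^s$. Together with
\eqref{lower} this is \eqref{def}, so $\dimA K\leq s=\dimH K\leq\dimA K$.
\qed

\subsection{Proof of \emph{2.}: zero measure}

Suppose that $\mathcal H^s(K)=0$, so that in particular $s>0$. We claim that
the number of maps $f\in\mathcal S$ with
\begin{equation}\label{many}
 ar\leq\lambda_f\leq r\qquad\text{and}\qquad f(K)\subseteq B(x,2r)
\end{equation}
is unbounded as $x\in\R$ and $r\in(0,1]$ vary. If not, Lemma \ref{copies}
covers each set $K\cap B(x,r)$ by $O(1)$ copies of $K$ of ratio $O(r)$. Since
$K$ is compact and $\mathcal H^s$-null, it is then covered by finitely many
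copies of itself whose ratios satisfy $\sum_i\lambda_i^s<1$. Thus
$\sum_i\lambda_i^t<1$ for some $0<t<s$. Iterating the cover gives
$\mathcal H^t(K)=0$, contrary to $\dimH K=s$.

For $f$ as in \eqref{many}, the maps $(f-x)/r$ lie in a fixed compact set of
homotheties. By the claim and the pigeonhole principle, there are
$f_n\neq g_n$ in $\mathcal S$ such that $f_n^{-1}g_n$ tends to the identity.
Each $f_n^{-1}g_n$ fixes at most one point, whereas Lemma \ref{copies} provides
two maps in $\mathcal S$ with different fixed points. After passing to a
subsequence, one of these maps, say $T$, has a fixed point which every
$f_n^{-1}g_n$ moves. Translate this point to $0$, and exchange $f_n$ with $g_n$
where necessary. Then
\[
 T(x)=cx,\qquad f_n^{-1}g_n(x)=\lambda_nx+b_n,\qquad\text{with }
 0<c<1,\quad\lambda_n\to1,\quad 0<b_n\to0.
\]

We show by induction on $m$ that some copy of $K$ contains points
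$y_1<\dots<y_m$ whose consecutive gaps lie in $(c/2,2)$. The case $m=1$ is
trivial. Suppose that $h(K)$ contains such points, and write $y_m=h(z)$ with
$z\in K$. Choose $n$ so that $\lambda_h|(\lambda_n-1)z|<c/2$ and
$\lambda_hb_n\leq1$, and then $j\geq0$ so that $c<\lambda_hc^{-j}b_n\leq1$. The
maps $f=f_nT^j$ and $g=g_nT^j$ belong to $\mathcal S$. Hence the copy
$hf^{-1}(K)$ contains both $h(K)$ and the point $y_{m+1}=hf^{-1}g(z)$, and
\[
 y_{m+1}-y_m=\lambda_h(\lambda_n-1)z+\lambda_hc^{-j}b_n\in(c/2,2).
\]
This completes the induction. The $m$ points are $(c/2)$-separated and have
diameter at most $2m$. Since \eqref{def} is invariant under homotheties,
$\dimA K=1$. \qed

\section{Proof of Theorem \ref{higher}: dense rotations}\label{dense}

Let $\mathcal G$ be the group of similarities of $\R^d$ whose orthogonal parts
lie in $\Gamma$. It contains the maps $S_i$ and all of $SO(d)$.

\begin{lma}\label{patterns}
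For every finite $X\subseteq V$ and $\varepsilon>0$, there are $g\in\mathcal G$
and a finite set $Y\subseteq g(F)$ such that each point of $X$ is at distance
less than $\varepsilon$ from $\pi_VY$.
\end{lma}

\begin{proof}
We add points to $X$ one at a time, starting from the empty set. Suppose that
$g$ and $Y$ work for $X$, and let $x\in V$. The set $g(F)$ is self-similar for
the maps $gS_ig^{-1}$, with the same group $\Gamma$, so we may assume that $g$
is the identity.

Fix a unit vector $e\perp V$. Let $z\in F$ be the fixed point of one of the
defining maps, say $S_1$, and let $w\in F\setminus\{z\}$. By density, there are
words $\bi_n$, beginning with $n$ ones, such that
$O_{\bi_n}e\to(w-z)/|w-z|$. Then $c_{\bi_n}\to0$ and $S_{\bi_n}(z)\to z$, so
the points
\[
 v_n=S_{\bi_n}^{-1}(w)
 =z+c_{\bi_n}^{-1}O_{\bi_n}^{-1}\big(w-S_{\bi_n}(z)\big)
\]
satisfy $|v_n|\to\infty$ and $v_n/|v_n|\to e$. Moreover, $S_{\bi_n}^{-1}(F)$
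contains $F\cup\{v_n\}$.

For large $n$, put $u_n=x+(|v_n|^2-|x|^2)^{1/2}e$. Then $\pi_Vu_n=x$,
$|u_n|=|v_n|$ and $u_n/|u_n|\to e$. So there are $R_n\in SO(d)$, tending to the
identity, with $R_nv_n=u_n$. For large $n$, the map $R_nS_{\bi_n}^{-1}$ and the
set $R_nY\cup\{u_n\}$ work for $X\cup\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Identify $V$ with $\R^k$, and apply Lemma \ref{patterns} with
$X=\{1,\dots,m\}^k$ and $\varepsilon=1/4$. Let $O$ be the orthogonal part of
$g$. Choose a word $\bi$ for which $R=O_\bi O^{-1}$ is so close to the identity
that each point of $X$ is still at distance less than $1/4$ from $\pi_VRY$.
The maps $S_\bi$ and $Rg$ have the same orthogonal part, so
$S_\bi(F)\subseteq F$ is a copy of $Rg(F)\supseteq RY$. Therefore $\pi_VF$
contains a copy of a $(1/2)$-separated set with $m^k$ points and diameter at
most $m\sqrt k$. As $m$ is arbitrary, $\dimA\pi_VF=k$.
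\end{proof}

\end{document}
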